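# Equidistribution along Hecke rays in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R=\mathbb F_q[Y]$ and $\widehat K=\mathbb F_q((Y^{-1}))$. We study the probability measures on the compact diagonal orbits in $\mathrm{PGL}_2(R)\backslash \mathrm{PGL}_2(\widehat K)$ attached to the vertices of a ray in a Hecke tree. Kemarsky, Paulin and Shapira showed that mass escapes along rational rays, and conjectured equidistribution on average along almost every ray. We prove this conjecture, with no averaging, and compute the size of the exceptional sets. The rays along which equidistribution fails on a set of levels of upper density at least $\tau$ form a set of Hausdorff dimension exactly $1-\tau/2$. In particular, the homogeneous measure is an accumulation point along every ray outside a set of dimension $1/2$, and this is sharp. The conjecture also holds for regular fractal measures of dimension greater than $1/2$.

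## 1. Introduction

Aka and Shapira [AS] proved that the closed geodesics attached to the vertices of a ray in the Hecke tree of a real quadratic irrational equidistribute, for every ray with at most two exceptions. Over a function field this fails. Kemarsky, Paulin and Shapira [KPS] found that mass escapes along every rational ray. Paulin and Shapira [PS] deduced that the period of the continued fraction expansion of $P^nf$, for $f$ a quadratic irrational, has a coefficient of abnormally large degree. The later works [NSS, SR] measure the escaping mass along rational rays in examples. Here we determine how much of the theorem of Aka and Shapira survives in positive characteristic.

We first fix the notation. Let $\mathbb F_q$ be a finite field of any characteristic $p$, and let $R=\mathbb F_q[Y]$, $K=\mathbb F_q(Y)$ and $\widehat K=\mathbb F_q((Y^{-1}))$. The group $G=\mathrm{PGL}_2(\widehat K)$ acts on the right on the space $X=\mathrm{PGL}_2(R)\backslash G$ of homothety classes of $R$-lattices in $\widehat K^2$, and preserves a probability measure $m$. Let $A$ be the diagonal subgroup of $G$. When $xA$ is compact, $\mu_x$ denotes the $A$-invariant probability measure on this orbit.

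Throughout, $x_0=[\Lambda]$ is a point with compact $A$-orbit, $P\in R$ is monic and irreducible of degree $d$, and $|P|=q^d$. The *vertices of level $n$* of the Hecke tree are the sublattices $\Lambda_n$ with $\Lambda/\Lambda_n\simeq R/P^nR$. A *Hecke ray* is a decreasing sequence $\xi=(\Lambda_n)_{n\ge0}$ of vertices, one of each level, and we put $\mu_n^\xi=\mu_{[\Lambda_n]}$.

The space $\Omega$ of rays is a projective line over the $P$-adic completion $K_P$ of $K$. Two rays are at distance $|P|^{-n}$ if their last common vertex has level $n$, so that $\Omega$ has Hausdorff dimension $1$. Let $\sigma$ be its uniform probability measure.

Conjecture 5 of [KPS] predicts that the Cesàro averages of $(\mu_n^\xi)$ converge to $m$ for $\sigma$-almost every $\xi$. The averaging turns out to be unnecessary.

**Theorem 1.** *For every compactly supported locally constant function $\phi$ on $X$, there exist $C,c>0$ such that, for all $n$ and all $\varepsilon>0$,*
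$$\sigma\{\xi:\ |\mu_n^\xi(\phi)-m(\phi)|\ge\varepsilon\}\le Ce^{-c\varepsilon^2n}.$$
*In particular, $\mu^\xi_n$ weak-star converges to $m$ for $\sigma$-almost every $\xi$.*

Our main result measures the exceptions. For $0<\tau\le1$, call $\xi$ *$\tau$-exceptional* if $\mu_n^\xi$ lies outside some fixed weak-star neighbourhood of $m$ for all $n$ in a set of upper density at least $\tau$. As in [KPS], $\xi$ has *uniform escape of mass* if, for some $c>0$, all accumulation points of $(\mu_n^\xi)$ have mass at most $1-c$.

**Theorem 2.**
1. *The set of $\tau$-exceptional rays has Hausdorff dimension $1-\tau/2$.*
2. *The set of rays along which $m$ is not an accumulation point has Hausdorff dimension $1/2$. So does its subset of rays with uniform escape of mass.*
3. *The set of rays such that every accumulation point of the Cesàro averages of $(\mu_n^\xi)$ has mass less than $1$ has Hausdorff dimension $1$.*

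This bears on the questions raised in the introduction of [KPS]. Uniform escape of mass does not characterize rational rays, there are irrational rays with escape of mass on average, and the rays with some escape of mass have full dimension. We do not determine the dimension when the amount of escaping mass is prescribed.

It is also asked there for a criterion for convergence on average. We give one for fractal measures. Let $\Omega_y$ be the set of rays through a vertex $y$. A probability measure $\nu$ on $\Omega$ is *$\delta$-regular* if there exists $C_\nu$ such that
$$\nu(\Omega_{y'})\le C_\nu|P|^{-\delta \ell}\,\nu(\Omega_y)$$
whenever $y'\subset y$ are vertices whose levels differ by $\ell$.

**Theorem 3.** *If $\nu$ is $\delta$-regular with $1/2<\delta\le 1$, then for $\nu$-almost every $\xi$ the measures $\mu_n^\xi$ converge to $m$ along a set of $n$ of density one.*

For example, this applies when the $P$-adic digits of $\xi$ are chosen independently and uniformly in any set of more than $|P|^{1/2}$ digits.

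The main point in the proofs of Theorems 2 and 3 is that a defect of equidistribution on any fixed proportion of the orbit, however small, makes half of the digits of the ray predictable. This happens in two ways. An excursion in the cusp rises for half of its duration, and a rising ray has only one way to go (Section 2). A non-uniform invariant measure for the rank two action has at most half of the maximal entropy (Section 4). We deduce this gap from the measure classification of Einsiedler, Lindenstrauss and Mohammadi [ELM] for $\mathrm{SL}_4$. An embedding into $\mathrm{SL}_4$ was used for bounded orbits by Huang and Shi [HS], and an auxiliary curve lets us treat every $P$.

Bounding Hausdorff dimension by measure rigidity is the strategy of [EKL], and the factor $1/2$ in the cusp is familiar from [KKLM]. Theorem 3 is in the spirit of Host's theorem [Ho]; see [AG] for Hecke neighbours of positive entropy measures in characteristic zero. Theorem 1 is proved independently in Section 3, from the Ramanujan bound.

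We end this introduction with the consequences for continued fractions. Let $f\in\widehat K$ be a quadratic irrational and let $\xi$ lie in the valuation ring $\mathcal O_P$ of $K_P$. Choose $\xi_n\in R$ with $\xi_n\equiv\xi \bmod P^n$, and put $f_n=(f+\xi_n)/P^n$. Let $d_{n,1},\dots,d_{n,\ell_n}$ be the degrees of the coefficients in the period of the continued fraction expansion of $f_n$.

**Corollary 4.** *Consider the property that, for every $j\geq 1$,*
$$\frac{\#\{i:d_{n,i}=j\}}{\ell_n}\longrightarrow\frac{q-1}{q^{j}}\qquad\text{and}\qquad\frac{\max_i d_{n,i}}{\sum_i d_{n,i}}\longrightarrow0 .$$
*It holds as $n\to\infty$ for almost every $\xi$. It holds along a subsequence for every $\xi$ outside a set of Hausdorff dimension $1/2$. The set of $\xi$ with $\liminf_n \frac1n\max_i d_{n,i}>0$ has Hausdorff dimension $1/2$.*

## 2. Excursions in the cusp along Hecke rays

Let $\mathcal O=\mathbb F_q[[Y^{-1}]]$ and $\mathfrak a=\mathrm{diag}(1,Y)$, so that $A=A(\mathcal O)\mathfrak a^{\mathbb Z}$. The degree of a vector of $\widehat K^2$ is the larger of the degrees of its coordinates. The degree of a lattice $\Delta$ is that of the determinant of a basis. Independent vectors $v,v'\in\Delta$ satisfy $\deg v+\deg v'\ge\deg\Delta$, with equality for some basis (see [Se]). The *height*
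$$\operatorname{ht}(\Delta)=\deg\Delta-2\min_{v\in\Delta-\{0\}}\deg v$$
is a proper, locally constant, $A(\mathcal O)$-invariant function from $X$ to $\mathbb N$. If it is positive, the shortest vector of $\Delta$ is unique up to $\mathbb F_q^\times$. If it is zero, $\Delta$ has a basis of shortest vectors.

For a ray $\xi=(\Lambda_n)$, put
$$h(n,s)=\operatorname{ht}(\Lambda_n\mathfrak a^s),\qquad D_n=\max_{s\in\mathbb Z} h(n,s).$$
Then $\mu_n^\xi(\operatorname{ht}>H)$ is the density of the set of $s$ with $h(n,s)>H$.

For a primitive vector $v\in\Lambda$, let $b(v)=\sup\{n:v\in\Lambda_n\}\le\infty$. The module $Kv\cap\Lambda_n$ is generated by $P^{\max(0,\,n-b(v))}v$. Hence $h=\max_v h_v$, where
$$h_v(n,s)=\deg\Lambda+s-2\deg(v\mathfrak a^s)+d\min\big(n,\,2b(v)-n\big).\tag{1}$$

The first assertion below is the linear growth of periods found in [KPS].

**Lemma 5.** *There exists $C_0$ such that the following hold for every $n\ge1$.*
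1. *All vertices of level at most $n$ are preserved by a diagonal matrix whose class lies in $A(\mathcal O)\mathfrak a^{\lambda_n}$, with $1\le\lambda_n\le C_0n$.*
2. *The function $h(n,\cdot)$ vanishes somewhere, and $\mu_n^\xi(\operatorname{ht}>H)\ge (D_n-H)/(C_0n)$ for all $H\in\mathbb N$.*

**Proof.** (1) Since $x_0A$ is compact, $\Lambda$ is preserved by a diagonal matrix $e$ whose class lies in $A(\mathcal O)\mathfrak a^\lambda$ for some $\lambda\ge1$. Passing to a power, we may assume that $e$ acts trivially on $\Lambda/P\Lambda$. Then $e^{p^j}-1=(e-1)^{p^j}$ maps $\Lambda$ into $P^{p^j}\Lambda$. Take the least $j$ with $p^j\ge n$.

(2) The functions $h_v(n,\cdot)$ are concave, have increments $\pm1$, and all have the same parity. So $h(n,\cdot)$ has increments $\pm1$, and it is $\lambda_n$-periodic. Let $s$ be a point where it is minimal. By concavity, the values at $s-1$ and $s+1$ are realized by independent vectors. Both give shortest vectors of $\Lambda_n\mathfrak a^s$, so $h(n,s)=0$. Every integer in $[0,D_n]$ is therefore attained in each period. □

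We write $[a,b)=\{a,\dots,b-1\}$. Say that $s$ *rises on $[a,b)$* if $h(a,s)>0$ and the shortest vector of $\Lambda_a\mathfrak a^s$ lies in $\Lambda_b\mathfrak a^s$. The set of such $s$ is periodic. Call the interval $[a,b)$ *$M$-rising* if $b-a\ge M$ and this set has density at least $(b-a)^{-3}$. This property depends only on $a$ and the vertex $\Lambda_b$. Let $H_0=\max(d,D_0)$.

**Lemma 6.**
1. *Given $\Lambda_a$ and $b$, at most $(b-a)^3$ vertices $\Lambda_b\subset\Lambda_a$ make $[a,b)$ an $M$-rising interval.*
2. *If $\mu_n^\xi(\operatorname{ht}>dM+H_0)>\sum_{\ell\ge M}\ell^{-2}$, then there is an $M$-rising interval $[a,b)$ with $b\le n<2b-a$.*

**Proof.** (1) If $s$ rises on $[a,b)$ with shortest vector $v\mathfrak a^s$, then $\Lambda_b=Rv+P^{b-a}\Lambda_a$. So the sets of rising $s$ attached to distinct vertices $\Lambda_b$ are disjoint.

(2) Suppose that $h(n,s)=h_v(n,s)>dM+H_0$. Let $a\ge0$ be least with $h_v(a,s)>0$, and let $b=\min(n,b(v))$. Then $h_v(a,s)\le H_0$, and by (1),
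$$h_v(n,s)=h_v(a,s)+d(b-a)-d(n-b).$$
Thus $\ell=b-a>M$ and $0\le n-b<\ell$. Moreover $s$ rises on $[a,b)$. For each $\ell$ there are at most $\ell$ such intervals. If none were $M$-rising, the density of these $s$ would be at most $\sum_{\ell\ge M}\ell\cdot\ell^{-3}$. □

**Proof of the lower bounds in Theorem 2.** We first show how to force an excursion. Given $\Lambda_a$ and $b>a\geq 1$, choose $s$ with $h(a,s)=0$, and a basis of $\Lambda_a$ giving shortest vectors of $\Lambda_a\mathfrak a^s$. One of the two basis vectors, say $v$, is not in $P\Lambda$, hence is primitive in $\Lambda$. Continue the ray by $\Lambda_j=Rv+P^j\Lambda$ for $a\le j\le b$. Whatever the ray does afterwards, (1) gives
$$D_n\ge d\min(n-a,\,2b-a-n).\tag{2}$$

Fix $0<\beta<1$ and $\eta>0$, and put $\theta=1+\eta$. For all large $i$, let
$$a_i=\lfloor\theta^i\rfloor,\qquad b_i=\lfloor(1+\beta\eta)\theta^i\rfloor.$$
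Let $\mathcal C$ be the set of rays which are forced as above on each $[a_i,b_i)$, with one fixed choice for each vertex of level $a_i$, and are free at all other steps. At most $(\beta\theta+o(1))N$ of the first $N$ steps are forced. The mass distribution principle gives $\dim\mathcal C\ge1-\beta\theta$.

For $0<\gamma<\beta$, let $E$ be the set of $n$ such that, for some large $i$,
$$(1+\gamma\eta)\theta^i\le n\le\big(1+(2\beta-\gamma)\eta\big)\theta^i.$$
By (2), there exists $c>0$ such that $D_n\ge cn$ for all $\xi\in\mathcal C$ and all large $n\in E$. By Lemma 5, every accumulation point of $(\mu_n^\xi)_{n\in E}$ has mass at most $1-c/C_0$.

If $\beta>1/2$ and $\gamma$ is small, then $E$ contains all large integers, and all rays in $\mathcal C$ have uniform escape of mass. Letting $\beta\to1/2$ and $\eta\to0$ gives the lower bound in Assertion (2), and in Assertion (1) for $\tau=1$.

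If $\beta\le1/2$, then $E$ has positive lower density, and upper density at least $2(\beta-\gamma)$. Letting $\eta\to0$, together with $\beta\downarrow\tau/2$ or $\beta\downarrow 0$, gives the lower bound in Assertion (1) and proves Assertion (3). □

## 3. Large deviations on Hecke spheres

In this section we prove Theorem 1. Let $T_n\Psi([\Delta])$ be the average of $\Psi$ over the sublattices of $\Delta$ with quotient $R/P^nR$. The operator $T_n$ commutes with $G$. Let $\chi=(-1)^{\operatorname{ht}}$. Then $\chi(x\mathfrak a)=-\chi(x)$ and $T_n\chi=\pm\chi$. For $r\ge1$, let $\mathcal K_r\subset G$ be the group of classes of matrices with diagonal entries in $\mathcal O^\times$ and off-diagonal entries in $Y^{-r}\mathcal O$.

We use the Ramanujan conjecture for $\mathrm{GL}_2$ over $K$ ([Dr], [La]) and the spectral decomposition [MW]. Together they say that the orthogonal complement of the one-dimensional representations in the automorphic $L^2$-space is tempered at every place. The only one-dimensional representations in $L^2(X)$ fixed by $A(\mathcal O)$ are spanned by $1$ and by $\chi$. By [CHH], all $\mathcal K_r$-invariant $f,f'\in L^2(X)$ orthogonal to $1$ and $\chi$ therefore satisfy, for $s\geq0$,
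$$|\langle f(\cdot\,\mathfrak a^s),f'\rangle|\le C_r(s+1)q^{-s/2}\|f\|\|f'\|,\qquad \|T_nf\|\le(n+1)|P|^{-n/2}\|f\|.\tag{3}$$

We may take $\phi$ real and, after averaging, $A(\mathcal O)$-invariant. Put
$$\psi=\tfrac12\big(\phi+\phi(\cdot\,\mathfrak a)\big)-m(\phi).$$
Then $\mu_x(\psi)=\mu_x(\phi)-m(\phi)$, and $\psi$ is orthogonal to $1$ and $\chi$. After scaling, $|\psi|\le1$. Fix $r$ such that $\psi$ is invariant under $\mathcal K=\mathcal K_r$.

**Step 1: a Chernoff bound for $m$.** We follow the usual argument for Markov chains (see [Le]). Let $g=\mathfrak a^{s_0}$ with $s_0>0$ even. On $\mathcal K$-invariant functions, define $Uf(x)=\int_{\mathcal K}f(xkg)\,dk$. Both $U$ and its adjoint fix $1$ and $\chi$. By (3), we can choose $s_0$ so that $U$ has norm at most $1/2$ on their orthogonal complement.

For $0\le t\le1/2$ and $L\geq 1$, let $\mathsf E$ be multiplication by $e^{t\psi}$, and let
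$$\Psi(x)=\exp\Big(t\sum_{j=1}^L\psi(xg^j)\Big).$$
Write $\mathcal K=\mathcal K^+\mathcal K^-$, with $\mathcal K^+$ upper unipotent and $\mathcal K^-$ lower triangular. Then $g\mathcal K^+g^{-1}\subset\mathcal K^+$ and $g^{-1}\mathcal K^-g\subset\mathcal K^-$.

Suppose that $f$ and the $f_i$ are $\mathcal K$-invariant. The product $\prod_{i\ge0}f_i(yg^{-i})$ is $\mathcal K^+$-invariant, and the $\mathcal K^+$-average of $f(yg)$ is $Uf(y)$. So $f(yg)$ may be replaced by $Uf(y)$ when it is integrated against this product. By induction,
$$m(\Psi)=\langle(\mathsf EU)^L1,1\rangle.$$

Write $f=f_1+f_0$, with $f_1$ in the span of $1,\chi$ and $f_0$ orthogonal to it. We have $\int\psi f_1^2\,dm=0$ and $\int f_1\,Uf_0\,dm=0$. Hence
$$\|\mathsf EUf\|^2\le(1+4t^2)\|f_1\|^2+4t\|f_1\|\|f_0\|+\tfrac e4\|f_0\|^2\le(1+20t^2)\|f\|^2.$$
Thus $m(\Psi)\le e^{10t^2L}$.

**Step 2: transfer to the Hecke sphere.** The function $\Psi$ is bounded by $e^{L/2}$. It is invariant under $\mathcal K'=\mathcal K_{r+Ls_0}$, which has index $q^{2Ls_0}$ in $\mathcal K$. Write $\Psi=m(\Psi)+\langle\Psi,\chi\rangle\chi+\Psi_0$.

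For $x$ in the compact set $x_0A$, we have $m(x\mathcal K')\gg q^{-2Ls_0}$. By (3),
$$|T_n\Psi_0(x)|\le \frac{\|T_n\Psi_0\|}{m(x\mathcal K')^{1/2}}\ll(n+1)|P|^{-n/2}e^{L/2}q^{Ls_0}.$$
Take $L=\lfloor\kappa n\rfloor$, with $\kappa>0$ so small that the right side is bounded.

Jensen's inequality gives $e^{tL\mu_x(\psi)}\le\mu_x(\Psi)$. Since $\mu_{x_0}(\chi)=0$, we obtain
$$\int_\Omega e^{tL\mu_n^\xi(\psi)}\,d\sigma(\xi)\le\int_\Omega\mu_n^\xi(\Psi)\,d\sigma(\xi)=\mu_{x_0}(T_n\Psi)\ll e^{10t^2L}.$$
For $\varepsilon\le1$, the choice $t=\varepsilon/20$ gives
$$\sigma\{\xi:\mu_n^\xi(\psi)\ge\varepsilon\}\ll e^{-\varepsilon^2L/40}.$$
The same holds for $-\psi$. Almost sure convergence follows from the Borel–Cantelli lemma, applied to the countably many indicator functions of compact open sets. □

## 4. An entropy gap for the orbits of the diagonal group

Let $R_S=R[1/P]$, $G_P=\mathrm{PGL}_2(K_P)$ and
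$$X_S=\mathrm{PGL}_2(R_S)\backslash(G\times G_P),$$
with invariant probability measure $m_S$. Let $A_P$ be the diagonal subgroup of $G_P$, let $A_S=A\times A_P$, and let $\mathfrak b=\mathrm{diag}(1,P^{-1})\in A_P$. The entropy of $\mathfrak b$ for $m_S$ is $\log|P|$.

Put $H=\mathrm{SL}_2(\widehat K)\times \mathrm{SL}_2(K_P)$, and let $H^+$ be its image in $G\times G_P$. Recall that $\mathrm{SL}_2(R_S)$ is dense in each factor of $H$. This has two consequences.

- An $A_S$-invariant probability measure on $X_S$ that is also invariant under $\mathrm{SL}_2(K_P)$ is $H^+$-invariant, hence equals $m_S$.
- The measure $m_S$ is ergodic under $A\times A_P(\mathcal O_P)$. Indeed, by Mautner's phenomenon an invariant function is $H^+$-invariant. Since $P\in R_S^\times$, the group $A\times A_P(\mathcal O_P)$ is transitive on $X_S/H^+$.

**Proposition 7.** *If $\omega\neq m_S$ is an ergodic $A_S$-invariant probability measure on $X_S$, then $h_\omega(\mathfrak b)\le\frac12\log|P|$.*

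We use two theorems. Let $F$ be the completion of a global function field at a place $v$, let $\mathcal O_v$ be the ring of functions regular outside $v$, and let $A_4$ be the diagonal subgroup of $\mathrm{SL}_4(F)$.

**(a)** [ELM, Theorem 1.1]. Let $\Gamma_4\subset\mathrm{SL}_4(F)$ be a lattice of inner type, for instance the stabilizer of an $\mathcal O_v$-lattice in $F^4$. Let $\widetilde\rho$ be an ergodic $A_4$-invariant probability measure on $\Gamma_4\backslash\mathrm{SL}_4(F)$, with positive entropy for some element of $A_4$. Then
$$\widetilde\rho=\int_{A_4/(A_4\cap\Sigma)}\alpha_*\rho_\Sigma\,d\alpha,$$
where $\Sigma$ is a closed subgroup, $A_4\cap\Sigma$ is cocompact in $A_4$, and $\rho_\Sigma$ is the $\Sigma$-invariant probability measure on a closed $\Sigma$-orbit.

**(b)** Pink [Pi], in the form of [ELM, Theorem A.1]. A compact Zariski dense subgroup of $\mathrm{SL}_2(F)$ that is topologically generated by unipotent elements is open in $\varphi(\mathrm{SL}_2(F'))$, for some infinite closed subfield $F'\subset F$ and some $F$-automorphism $\varphi$ of $\mathrm{SL}_2$.

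We also use the following standard properties of leafwise measures (see [EL, §§6–7], and [ELM] for positive characteristic). Here $U$ is a root group expanded or contracted by a diagonal element $g$.

- The leafwise measures along $U$ of a $g$-invariant measure agree almost everywhere with those of its $g$-ergodic components. Hence they agree with those of the terms of any integral decomposition into $g$-invariant measures.
- If the measure is carried by a closed orbit of a subgroup containing $g$, its leafwise measures are carried by the intersection of this subgroup with $U$.
- If $U$ is the whole stable or unstable group of $g$, the entropy of $g$ is the maximal entropy times the average dimension of the leafwise measures, normalized so that $U$ has dimension $1$. Maximal entropy implies $U$-invariance.

**Proof of Proposition 7.** Assume that $h_\omega(\mathfrak b)>0$. We show that $h_\omega(\mathfrak b)=\frac1j\log|P|$ for some integer $j\ge1$. This suffices, since for $j=1$ the measure $\omega$ is invariant under both root groups of $G_P$, and so equals $m_S$.

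*Step 1: reduction to $H$.* The group $A_S$ acts transitively on the compact group $X_S/H^+$. So $\omega$ is the average of the $A_S$-translates of its conditional measure on the $H^+$-orbit of the identity coset. This orbit is a finite quotient of $\mathrm{SL}_2(R_S)\backslash H$.

Lift the conditional measure, and let $\rho$ be a typical ergodic component for the diagonal subgroup $A_H$ of $H$. The element $\mathfrak b_H=(1,\mathrm{diag}(P,P^{-1}))$ maps to $\mathfrak b^2$. Since $\omega$ is $A_S$-ergodic, almost all of its $\mathfrak b^2$-ergodic components have the same entropy. Hence
$$h_\rho(\mathfrak b_H)=2h_\omega(\mathfrak b).$$

*Step 2: an embedding into $\mathrm{SL}_4$.* Let $K'=K(Z)$, where
$$P(Y)P(Z)=1.$$
By Eisenstein's criterion applied to $1/Z$, the extension $K'/K$ has degree $d$ and is totally ramified at $P$. The place $w_2$ above $P$ is the only pole of $Z$.

Let $\iota$ be the involution of $K'$ exchanging $Y$ and $Z$. Then $w_1=\iota w_2$ is the only pole of $Y$, hence the only place above $\infty$. The places $w_1\ne w_2$ lie over one place $v$ of the fixed field of $\iota$, and $v$ splits in $K'$. Both completions of $K'$ are therefore identified with the completion $F$ at $v$. Thus $\widehat K$ and $K_P$ become subfields of $F$.

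The ring $R'\supset R_S$ of functions regular outside $\{w_1,w_2\}$ is an $\mathcal O_v$-lattice in $F\times F$. Let $\Gamma_4\subset\mathrm{SL}_4(F)$ be the stabilizer of $R'^2\subset F^2\times F^2$, and embed $H$ block diagonally. Then $\Gamma_4\cap H$ contains the lattice $\mathrm{SL}_2(R_S)$. So $\mathrm{SL}_2(R_S)\backslash H$ maps finite-to-one onto a closed $H$-orbit in $\Gamma_4\backslash\mathrm{SL}_4(F)$. We push $\rho$ forward, which does not change its entropy.

The unit $P(Y)$ of $R'$ satisfies $\iota P(Y)=P(Y)^{-1}$. It acts on $F^4$ by
$$e=\mathrm{diag}(\varpi,\varpi,\varpi^{-1},\varpi^{-1})\in\Gamma_4,\qquad |\varpi|\ne1.$$
This element commutes with $H$, so it fixes our $H$-orbit pointwise. Hence $\rho$ is invariant and ergodic under the closed cocompact subgroup $B=A_He^{\mathbb Z}$ of $A_4$. The measure
$$\widetilde\rho=\int_{A_4/B}\alpha_*\rho\,d\alpha$$
is $A_4$-invariant and ergodic, and $h_{\widetilde\rho}(\mathfrak b_H)=h_\rho(\mathfrak b_H)>0$. So (a) applies.

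*Step 3: the leafwise measures.* Let $U^\pm\simeq F$ be the two root groups of the second block. Then $U^\pm\cap H\simeq K_P$. Put $V^\pm=\Sigma\cap U^\pm$.

The cocompact group $A_4\cap\Sigma$ contains an element expanding $U^+$ and contracting $U^-$. The leafwise measures of $\rho_\Sigma$ along $U^\pm$ are therefore the Haar measures of $V^\pm$.

Now compare the two decompositions of $\widetilde\rho$. For $\rho$-almost every point, the leafwise measure of $\rho$ along $U^\pm$ is the Haar measure of $\lambda V^\pm$, for some $\lambda\in F^\times$ depending on the point and on the sign. It is carried by $K_P$, because $\rho$ lives on a closed $H$-orbit. Since the entropy is positive, $V^+$ and $V^-$ are not discrete.

Apply (b) to the closed subgroup $\mathcal Q\subset\Sigma$ generated by the small elements of $V^+$ and $V^-$. It is compact and Zariski dense in the second $\mathrm{SL}_2(F)$. The group $\mathcal Q\cap U^+$ is open in $V^+$. It is also open in $\varphi(\mathrm{SL}_2(F'))\cap U^+$, which is an $F'$-line in $F$.

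Thus $V^+$ coincides near $0$ with an $F'$-line. As $\lambda V^+\subset K_P$, taking ratios gives $F'\subset K_P$. The leafwise measures then have normalized dimension $1/j$, where $j=[K_P:F']$. Hence $h_\rho(\mathfrak b_H)=\frac2j\log|P|$, as required. □

## 5. The size of the sets of exceptional rays

In this section we prove the upper bounds in Theorem 2, then Theorem 3 and Corollary 4.

Metrize the weak-star topology on measures of mass at most $1$ on $X$ by a distance bounded above by the total variation norm. For $0<c<1$, let
$$E_c(\xi)=\{n:\operatorname{dist}(\mu_n^\xi,m)\ge c\}.$$

The proper map $\pi:X_S\to X$ sends the class of $(g,g_P)$ to the lattice $\{rg:r\in R_S^2,\ rg_P\in\mathcal O_P^2\}$. For $z\in X_S$, the points $\pi(z\mathfrak b^n)$ describe a Hecke ray from $\pi(z)$, and every ray arises in this way.

The space of pairs consisting of a lattice and a sublattice with quotient $R/PR$, up to homothety, is a covering of $X$ of degree $|P|+1$. It is trivial, because $X$ is totally disconnected. We fix a trivialization, that is, a locally constant labelling of the $|P|+1$ edges issuing from each lattice.

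A path of length $L$ is then determined by its first lattice and its word of labels. Let $W_L(z)$ be the word of the first $L$ steps of the ray defined by $z\in X_S$. This is the itinerary of $z$ under $\mathfrak b$ for a finite partition into open sets.

Fix $c$, $\tau$ and a small $\varepsilon>0$. A *dictionary* is a set $\mathcal W$ of words of a common length $L$, with
$$\#\mathcal W\le|P|^{(1/2+\varepsilon)L}.$$
Call an interval $[n,n+L)$ *coded* if the word of the path $(\Lambda_j\alpha)_{n\le j\le n+L}$ belongs to $\mathcal W$ for a proportion at least $c/10$ of the $\alpha\in A$. This makes sense, since the path is periodic in $\alpha$ by Lemma 5. For each $\alpha$, at most $\#\mathcal W$ paths from $\Lambda_n\alpha$ have their word in $\mathcal W$. Hence
$$\text{given }\Lambda_n,\text{ at most }10\,\#\mathcal W/c\text{ vertices }\Lambda_{n+L}\text{ make }[n,n+L)\text{ coded.}\tag{4}$$

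Let $\mathcal B_N=\mathcal B_N(\mathcal W,M)$ be the set of rays for which there exist

- a union $\mathcal U\subset[0,N)$ of $M$-rising intervals, and
- a disjoint union $\mathcal V\subset[0,N)-\mathcal U$ of coded intervals,

such that
$$2\,\#\mathcal U+\#\mathcal V\ge(\tau-5\varepsilon)N.$$
This set is a union of balls of radius $|P|^{-N}$.

**Lemma 8.** *Let $\nu$ be $\delta$-regular, with $1/2<\delta\le1$. There exists $L_0=L_0(\varepsilon,c,C_\nu)$ such that, if $L,M\ge L_0$, then for all large $N$,*
$$\nu(\mathcal B_N)\le|P|^{-(\delta-1/2)\tau N+8\varepsilon N}.$$

**Proof.** Take a minimal family of $M$-rising intervals $[a_i,b_i)$ with union $\mathcal U$. Each integer lies in at most two of them, so their total length is at most $2N$. They can be ordered so that both $a_i$ and $b_i$ increase.

The configuration of all rising and coded intervals is determined by three subsets of $[0,N]$, each of cardinality at most $2N/L_0$. For $L_0$ large, there are at most $|P|^{\varepsilon N}$ configurations.

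Fix one, and reveal the ray from left to right. Consider the piece $[\max(a_i,b_{i-1}),b_i)$ of $\mathcal U$, of length $\ell_i$. By Lemma 6 (1), the conditional measure of the admissible continuations over this piece is at most
$$C_\nu(b_i-a_i)^3|P|^{-\delta\ell_i}\le|P|^{\varepsilon(b_i-a_i)-\delta\ell_i},$$
if $L_0$ is large. Over a coded interval, (4) bounds it by $|P|^{(1/2+2\varepsilon-\delta)L}$.

Multiplying these bounds and summing over the configurations, we get
$$\nu(\mathcal B_N)\le\max\ |P|^{5\varepsilon N-\delta\#\mathcal U-(\delta-1/2)\#\mathcal V}.$$
Since $\delta\ge2(\delta-1/2)$, the claim follows. □

**Lemma 9.** *If $E_c(\xi)$ has upper density at least $\tau$, then for every $L_0$ there exist $M\ge L_0$ and a dictionary $\mathcal W$ of length $L\ge L_0$ such that $\xi\in\mathcal B_N(\mathcal W,M)$ for infinitely many $N$.*

**Proof.** *Step 1: a limit measure.* Choose $z\in X_S$ defining $\xi$. By averaging in the compact set $\pi^{-1}(x_0A)$, we obtain a probability measure $\omega_0$ on the closure of the $A\times A_P(\mathcal O_P)$-orbit of $z$, invariant under this group. Let $\omega_n$ be its translate by $\mathfrak b^n$. Then $\pi_*\omega_n=\mu_n^\xi$, and $\omega_n(W_L\in\mathcal W)$ is the proportion in the definition of a coded interval.

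Let $\mathcal P$ be the weak-star compact space of $A\times A_P(\mathcal O_P)$-invariant measures on $X_S$ of mass at most $1$. Choose $N_k\to\infty$ such that
$$\#\big(E_c(\xi)\cap[0,N_k)\big)\ge(\tau-\varepsilon)N_k,$$
and such that $\frac1{N_k}\sum_{n<N_k}\delta_{\omega_n}$ converges to a probability measure $Q$ on $\mathcal P$. The barycentre of $Q$ is $A_S$-invariant. Write it as $t\,m_S+\omega'$, where $\omega'$ is carried by an $A_S$-invariant Borel set $X'$ with $m_S(X')=0$.

Since $m_S$ is ergodic under $A\times A_P(\mathcal O_P)$, the restriction of $Q$-almost every $\omega$ to $X_S-X'$ is a multiple $t(\omega)m_S$. If $\operatorname{dist}(\pi_*\omega,m)\ge c$, then $t(\omega)\le1-c/2$, and therefore
$$\omega(X')\ge c/4\qquad\text{or}\qquad\omega(X_S)\le1-c/4.\tag{5}$$

*Step 2: the dictionary.* By Proposition 7, almost every $\mathfrak b$-ergodic component of $\omega'$ has entropy at most $\frac12\log|P|$. The Shannon–McMillan–Breiman theorem gives $L\ge L_0$ and a dictionary $\mathcal W$ of length $L$ with
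$$\omega'(W_L\notin\mathcal W)\le\varepsilon c/8.$$
By Markov's inequality, outside a set of $Q$-measure at most $\varepsilon$, the first alternative in (5) implies $\omega(W_L\in\mathcal W)\ge c/8$.

Choose $M\ge\max(L_0,L/\varepsilon)$ with $\sum_{\ell\ge M}\ell^{-2}<c/10$. The set of $\omega\in\mathcal P$ satisfying the three conditions
$$\operatorname{dist}(\pi_*\omega,m)\ge c,\qquad \omega(W_L\in\mathcal W)\le \tfrac c{10},\qquad \pi_*\omega(\operatorname{ht}\le dM+H_0)\ge1-\tfrac c{10}$$
is closed. By (5), it has $Q$-measure at most $\varepsilon$.

Let $N=N_k$ with $k$ large. It follows that all but at most $2\varepsilon N$ of the integers $n\in E_c(\xi)\cap[0,N)$ are of one of two types:

1. $\mu_n^\xi(\operatorname{ht}>dM+H_0)>c/10$;
2. $[n,n+L)$ is coded.

*Step 3: the covering.* Let $\mathcal U$ be the union of all $M$-rising intervals contained in $[0,N)$. Replace each component $[a,b)$ of $\mathcal U$ by $[a,2b-a)$. The resulting set $\mathcal U^+\supset\mathcal U$ has at most $2\,\#\mathcal U$ elements. By Lemma 6 (2), it contains every integer of the first type.

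Among the coded intervals contained in $[0,N)-\mathcal U$, choose a disjoint family greedily from left to right, and let $\mathcal V$ be its union. Then $\mathcal V$ contains the left endpoint of each of these intervals.

Any other integer of the second type either lies in $\mathcal U$, or lies within distance $L$ to the left of $N$ or of a component of $\mathcal U$. The latter case accounts for at most $L(N/M+1)\le2\varepsilon N$ integers. Hence $2\,\#\mathcal U+\#\mathcal V\ge(\tau-5\varepsilon)N$. □

**End of the proof of Theorem 2.** The measure $\sigma$ is $1$-regular. By Lemma 8, the set $\mathcal B_N$ consists of at most $2|P|^{(1-\tau/2+8\varepsilon)N}$ balls of radius $|P|^{-N}$. So $\limsup_N\mathcal B_N$ has Hausdorff dimension at most $1-\tau/2+8\varepsilon$.

By Lemma 9, the $\tau$-exceptional rays lie in the union of these limsup sets over the countably many choices of $\mathcal W$, $M$ and rational $c$. Letting $\varepsilon\to0$ gives the upper bound in Assertion (1). The rays in Assertion (2) are $1$-exceptional. The lower bounds were proved in Section 2. □

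**Proof of Theorem 3.** Given $\tau>0$, take $\varepsilon<(\delta-1/2)\tau/8$. By Lemma 8 and the Borel–Cantelli lemma, each set $\limsup_N\mathcal B_N$ is $\nu$-null. By Lemma 9, so is the set of $\tau$-exceptional rays.

Hence, for $\nu$-almost every $\xi$, all the sets $E_c(\xi)$ have density zero. This is equivalent to convergence along a set of density one. □

**Proof of Corollary 4.** Let $\Lambda=\{(\bar y,y):y\in R+Rf\}$, where the bar denotes Galois conjugation. Its $A$-orbit is compact. The lattices attached in the same way to the $f_n$ are homothetic to the vertices of a Hecke ray. This identifies $\mathcal O_P$ with a compact open subset of $\Omega$.

The maxima of $h(n,\cdot)$ between consecutive zeros are the degrees $d_{n,i}$, repeated periodically (see [PS, §3]). In particular, $D_n=\max_id_{n,i}$. Consider the compact open sets
$$\mathcal D_j=\{x:\operatorname{ht}(x)=j,\ \operatorname{ht}(x\mathfrak a)=j-1\}.$$
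The proportion of indices $i$ with $d_{n,i}\ge j$ equals $\mu_n^\xi(\mathcal D_j)/\mu_n^\xi(\mathcal D_1)$. The description of the quotient of the Bruhat–Tits tree in [Se] gives $m(\mathcal D_j)=q^{1-j}m(\mathcal D_1)$.

So along any sequence of $n$ for which $\mu_n^\xi\to m$, the first limit holds, and $\sum_id_{n,i}\to\infty$. The second limit then follows from
$$\frac{D_n-H}{2\sum_id_{n,i}}\le\mu_n^\xi(\operatorname{ht}>H)\longrightarrow m(\operatorname{ht}>H),$$
on letting $H\to\infty$. The first two claims now follow from Theorems 1 and 2.

Finally, $\liminf D_n/n>0$ implies uniform escape of mass, by Lemma 5, which gives the upper bound $1/2$. The sets $\mathcal C$ of Section 2 with $\beta>1/2$, intersected with $\mathcal O_P$, give the lower bound. □
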